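# Non-uniform chiral and 2SC phases beyond the plane wave and the uniform gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the coexistence of a non-uniform chiral condensate with 2SC pairing in the two-flavor Nambu–Jona-Lasinio (NJL) model, in mean field with Pauli–Villars regularization. We prove that the chiral density wave, paired or unpaired, is never a local minimum of the grand potential, at any positive temperature and any coupling. We also prove, in an explicit parameter window, that a uniform gap cannot solve the gap equation on any real chiral crystal. Modulating the gap lowers the potential below that of the best coexistence state known so far. It also raises the pairing temperature, by an exponentially large factor at weak diquark coupling.

## I. Introduction

At the densities where the chiral condensate melts, quark matter can lower its free energy in two competing ways. The quarks can form Cooper pairs, or the chiral condensate can become periodic in space [1,2]. Sadzikowski [3] included both effects in one NJL calculation, using a chiral density wave $Me^{iqz}$ and a constant diquark gap $\Delta$. His $T$–$\mu$ diagram contains a non-uniform chiral phase (NCh) and a phase in which the wave and the gap coexist (SNCh).

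Later work enlarged the ansatz. Nickel [4] introduced the real kink crystal into the model, and showed by a Ginzburg–Landau expansion that a real modulation beats the wave near the second-order boundary. Lakaschus, Buballa and Rischke [5] added a constant gap to an arbitrary chiral background. For several diquark couplings they found numerically that the kink crystal is again preferred. To our knowledge, their kink crystal with a constant gap is the lowest coexistence state in the literature. Mu, Gholami and Buballa [6] allowed a plane wave in each condensate and found no phase in which both are non-uniform.

These calculations minimize over a few parameters, which leaves two questions. Is the wave at least metastable, as is assumed when one studies its collective modes [7]? And can the gap stay constant on a chiral crystal? We answer both in the negative.

- Every stationary chiral wave has a negative mode, for all amplitudes, wave numbers and gaps (Theorem 1).
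- On a real crystal of any shape, in the window (19), a constant gap is not a stationary point. An explicit modulation lowers the potential (Theorem 2).
- The pairing temperature of the kink crystal exceeds its constant-gap value, and at weak coupling the exponent changes (Theorem 3).

The physical mechanisms have precedents. Adding a counter-propagating wave is the idea of Larkin and Ovchinnikov [8]. Pairing concentrated on planar defects is known from twinning planes and from soliton walls in density waves [9]. The quark density of the kink crystal is known to peak at the kinks [10]. What we add is a sum rule that controls the wave at arbitrary amplitude, a proof that the gap must be modulated, and a bound on the effect of the modulation.

## II. Mean field and Nambu–Gorkov formalism

The Lagrangian is

$$
\mathcal L=\bar\psi(i\gamma^\nu\partial_\nu+\mu\gamma_0)\psi+G\left[(\bar\psi\psi)^2+(\bar\psi i\gamma_5\vec\tau\psi)^2\right]+G'(\bar\psi_c i\gamma_5\tau_2\lambda^A\psi)(\bar\psi i\gamma_5\tau_2\lambda^A\psi_c),
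$$

with $A=2,5,7$ and $G,G'>0$. We allow a complex mass $m(z)$ and a real gap $\Delta(z)$ in the direction $A=2$. Spatial averages are written $\langle\cdot\rangle$. For one color, the unpaired Hamiltonian is

$$
H=-i\vec\alpha\cdot\vec\nabla+\gamma_0(\operatorname{Re}m+i\gamma_5\tau_3\operatorname{Im}m).
$$

It anticommutes with the constant matrix $\gamma_0\gamma_5\tau_1$. Its local density of states $\rho(E,z)$ is therefore even in $E$. We write $\rho(E)=\langle\rho(E,z)\rangle$.

Rotating the conjugate field with $\gamma_0\gamma_5\tau_2\lambda^2$ turns the red–green Nambu–Gorkov Hamiltonian into two copies of

$$
\mathcal H[H]=\begin{pmatrix}H-\mu&\Delta(z)\\ \Delta(z)&\mu-H\end{pmatrix}.
$$

The momentum cutoff of [3,6] is defined only for plane waves, so it cannot be used to test their stability. We use the Pauli–Villars scheme of [5]. We extend it to a non-uniform gap by giving the regulator fields a chirally invariant mass:

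$$
H_j=\begin{pmatrix}H&\sqrt j\,\Lambda\\ \sqrt j\,\Lambda&-H\end{pmatrix},\qquad (C_0,C_1,C_2,C_3)=(1,-3,3,-1).
$$

Throughout, $T>0$ and $0<\mu<\Lambda$. Let $L(x)=2T\ln[2\cosh(x/2T)]$, and let Tr denote the trace per unit volume. The grand potential is

$$
\Omega=\frac{\langle|m|^2\rangle}{4G}+\frac{\langle\Delta^2\rangle}{4G'}-F[\Delta]-\frac12F[0],\qquad
F[\Delta]=\frac12\operatorname{Tr}L(\mathcal H[H])+\frac14\sum_{j=1}^3C_j\operatorname{Tr}\big|\mathcal H[H_j]\big| .\tag{1}
$$

The term $F[0]/2$ describes the blue quarks. The divergences are local polynomials of degree at most two in $j\Lambda^2$. They cancel because $\sum_jC_jj^n=0$ for $n=0,1,2$.

A constant gap commutes with $H$, as in Anderson's theorem [11]. In that case $F[\Delta]=\int_0^\infty\rho(E)f_\Delta(E)\,dE$, where

$$
f_\Delta=\sum_\pm\Big[L(\epsilon_{0\pm})+\sum_{j=1}^3C_j\epsilon_{j\pm}\Big],\qquad
\epsilon_{j\pm}=\sqrt{\big(\sqrt{E^2+j\Lambda^2}\pm\mu\big)^2+\Delta^2}.\tag{2}
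$$

This is the potential of [5]. The function $f=f_\Delta+f_0/2$ is even, analytic in a strip $|\operatorname{Im}E|\le\delta$, and of order $|E|^{-5}$ there.

**Variation of the gap.** First-order perturbation theory around a constant gap gives

$$
\delta\Omega=2\Delta\Big\langle\delta\Delta(z)\Big[\frac1{4G'}-D(z)\Big]\Big\rangle,\qquad D(z)=\int_0^\infty\rho(E,z)\,g(E)\,dE,\tag{3}
$$

$$
g(E)=\frac{\partial f_\Delta}{\partial\Delta^2}=\sum_\pm\Big[\frac{\tanh(\epsilon_{0\pm}/2T)}{2\epsilon_{0\pm}}+\sum_{j=1}^3\frac{C_j}{2\epsilon_{j\pm}}\Big].\tag{4}
$$

The regulators carry the same local density, since the eigenstates of $H_j$ are those of $H$ times constant two-vectors. A constant-gap ansatz imposes only the average of the gap equation $D(z)=1/4G'$.

**Reduction to one dimension.** The transverse part of $H$ anticommutes with the rest, so $E^2=\lambda^2+p_\perp^2$ [4]. Here $\lambda$ is an eigenvalue of

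$$
h=\begin{pmatrix}-i\partial_z&m\\ m^*&i\partial_z\end{pmatrix}.
$$

Integrating over $p_\perp$, with two flavors, gives

$$
\rho(E,z)=\frac E\pi N(E,z),\tag{5}
$$

where $N(E,z)$ is the local density of the states of $h$ with $|\lambda|<E$.

For $\operatorname{Im}\zeta>0$, let $(\psi_1,\psi_2)$ solve $h\psi=\zeta\psi$ and decay as $z\to+\infty$. The ratio $r=\psi_2/\psi_1$ and the quasi-momentum $k$ obey

$$
r'=-2i\zeta r+im^*+imr^2,\qquad k(\zeta)=\zeta-\langle mr\rangle .\tag{6}
$$

Floquet theory gives $\langle N(E,z)\rangle=\pi^{-1}\operatorname{Re}[k(E+i0)-k(-E+i0)]$. Using the evenness of $f$ and shifting the contour, we obtain for constant $\Delta$

$$
\Omega=\frac{\langle|m|^2\rangle}{4G}+\frac{\Delta^2}{4G'}-\frac1{\pi^2}\operatorname{Re}\int_{\mathbb R+i\delta}\zeta f(\zeta)k(\zeta)\,d\zeta .\tag{7}
$$

Suppose a term of $k$ has the form $\pi^{-1}\int\gamma(\lambda)\,d\lambda/(\lambda-\zeta)$ with $\gamma$ real, and the corresponding term of $\langle|m|^2\rangle$ is $(2/\pi)\int\gamma$. By (7), their joint contribution to $\Omega$ is

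$$
\frac2\pi\int\gamma(\lambda)\Phi(\lambda)\,d\lambda,\qquad
\Phi(\lambda)=\frac1{4G}+\frac1{2\pi^2}\operatorname{Re}\int_{\mathbb R+i\delta}\frac{\zeta f(\zeta)}{\zeta-\lambda}\,d\zeta .\tag{8}
$$

We need only three properties of $\Phi$: it is even, it is real analytic, and it tends to $1/4G$ at infinity.

## III. Results

### A. The chiral wave is unstable

**Theorem 1.** *Let $m=Me^{iqz}$ with $M,q>0$, and let $\Delta$ be any constant, possibly zero. Suppose $\partial\Omega/\partial M=\partial\Omega/\partial q=0$. Then there are real numbers $p\ne0$ and $t$, with $|p^2-4q^2|<8qM$ and $|t|<1$, such that*

$$
m_\theta=e^{iqz}\left[M+\theta\,(e^{ipz}-t^2e^{-ipz})\right]\tag{9}
$$

*has the potential $\Omega+\theta^2\Omega_2+O(\theta^3)$ with $\Omega_2<0$.*

*Proof. Step 1: the wave.* Put

$$
b=q/2,\quad a=b-M,\quad c=b+M,\quad \xi=\zeta-b,\quad S(\lambda)=\sqrt{(\lambda-a)(c-\lambda)},
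$$

and let $R=\sqrt{\xi^2-M^2}$, with $R\sim\xi$ at infinity. Write $m=e^{iqz}(M+\theta\eta)$ and $r=e^{-iqz}(r_0+\theta r_1+\theta^2r_2+\dots)$.

At order zero, (6) gives $r_0=(\xi-R)/M$ and $k_0=b+R$. Hence $\gamma=S$ on the interval $(a,c)$, and

$$
\Omega(M,q)=\Omega|_{M=0}+\frac2\pi\int_a^c\Phi S\,d\lambda .
$$

The two stationarity conditions are

$$
\int_a^c\frac{\Phi}{S}\,d\lambda=0,\qquad\int_a^c\frac{(\lambda-b)\Phi}{S}\,d\lambda=0 .\tag{10}
$$

*Step 2: the second variation.* On the contour in (7) we have $|r_0|<1$ and $\operatorname{Im}R\ge\delta$. Thus $\partial_z+2iR$ has an inverse of norm at most $1/2\delta$ on bounded functions. The series in $\theta$ therefore converges uniformly in $\zeta$, and it may be inserted into (7).

The next two orders of (6) give

$$
r_1'=-2iRr_1+i(\eta^*+\eta r_0^2),\qquad 2R\langle r_2\rangle=M\langle r_1^2\rangle+2r_0\langle\eta r_1\rangle .
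$$

For $\eta=e^{ipz}+\beta e^{-ipz}$ with $\beta$ real,

$$
r_1=\frac{\beta+r_0^2}{2R+p}\,e^{ipz}+\frac{1+\beta r_0^2}{2R-p}\,e^{-ipz}.
$$

The first-order term of $k$ vanishes. The second-order term is

$$
k_2=-\frac{M^2\langle r_1^2\rangle+2\xi\langle\eta r_1\rangle}{2R}
=-\frac{(1+\beta^2)(2\xi^2-M^2)+2M^2\beta+p\xi(1-\beta^2)}{R\,(4R^2-p^2)} .\tag{11}
$$

Choose a point $x<a$. Define $t\in(-1,0)$, $p$ and $\beta$ by

$$
y:=x-b=\frac M2\Big(t+\frac1t\Big),\qquad p=M\Big(\frac1t-t\Big),\qquad\beta=-t^2 .\tag{12}
$$

Then $4R^2-p^2=4(\xi^2-y^2)$, and the numerator in (11) equals $(\xi+y)[2(1+t^4)\xi-4t^2y]$. Hence

$$
k_2=-\frac{1+t^4}{2R}-\frac{(1-t^4)\,p}{4R\,(\xi-y)} .
$$

This function decays at infinity. Its only singularities are the cut $[a,c]$ and a pole at $\zeta=x$. It therefore has the form used in (8), with

$$
\frac2\pi\gamma=\frac{1+t^4}{\pi S(\lambda)}+(1-t^4)\big[\delta(\lambda-x)-P_x(\lambda)\big],\qquad
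P_x(\lambda)=\frac{\sqrt{(a-x)(c-x)}}{\pi S(\lambda)(\lambda-x)} .
$$

Both $1/\pi S$ and $P_x$ are probability densities on $(a,c)$. The total weight is thus $1+t^4=\langle|\eta|^2\rangle$, as (8) requires. The first condition in (10) removes the term $1/\pi S$ and leaves

$$
\Omega_2=(1-t^4)A(x),\qquad A(x)=\Phi(x)-\int_a^c\Phi(\lambda)P_x(\lambda)\,d\lambda .\tag{13}
$$

*Step 3: a sum rule.* We show that $A$ has zero average with respect to a positive weight.

Suppose first that $a>0$, and take the even weight $u(x)=[(x^2-a^2)(c^2-x^2)]^{-1/2}$. For $\lambda\in(a,c)$,

$$
\int_{-c}^{-a}u(x)P_x(\lambda)\,dx=\frac1{\pi S(\lambda)}\int_{-c}^{-a}\frac{dx}{(\lambda-x)\sqrt{(-a-x)(x+c)}}=\frac{1}{S(\lambda)\sqrt{(\lambda+a)(\lambda+c)}}=u(\lambda).
$$

Since $\Phi$ is even,

$$
\int_{-c}^{-a}Au\,dx=\int_{-c}^{-a}\Phi u\,dx-\int_a^c\Phi u\,d\lambda=0 .\tag{14}
$$

Suppose next that $a\le0$. Take the odd weight $u(x)=-x/\sqrt{c^2-x^2}$, which is positive on $(-c,a)$. We use the integrals

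$$
\frac1\pi\int_{-c}^a\sqrt{\frac{a-x}{x+c}}\,dx=b,\qquad
\frac1\pi\int_{-c}^a\sqrt{\frac{a-x}{x+c}}\,\frac{dx}{\lambda-x}=1-\sqrt{\frac{\lambda-a}{\lambda+c}} .
$$

Writing $-x=(\lambda-x)-\lambda$, we find $\int_{-c}^au(x)P_x(\lambda)\,dx=(b-\lambda)/S(\lambda)-u(\lambda)$. Therefore

$$
\int_{-c}^aAu\,dx=\int_{-c}^c\Phi u\,dx+\int_a^c\frac{(\lambda-b)\Phi}{S}\,d\lambda=0 .\tag{15}
$$

The first integral on the right vanishes by parity, and the second by (10).

*Step 4: the sign.* The function $A$ is real analytic on $(-\infty,a)$. As $x\to-\infty$ we have $P_x\to1/\pi S$, so (10) gives $A\to1/4G\neq0$. Hence $A$ cannot vanish on an interval.

By (14) or (15), $A$ is then negative at some point $x\in(-c,-|a|)$. There $p^2=4[(x-b)^2-M^2]$ satisfies $|p^2-4q^2|<8qM$. ∎

For small $M$ the unstable mode has $p\simeq-2q$, which is the counter-propagating wave $e^{-iqz}$. The proof used only the evenness, analyticity and decay of $f$. It applies to every regulator that acts on the spectrum and has these properties.

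Thus neither the NCh nor the SNCh state is metastable. In addition, consider any first-order line that the plane-wave ansatz produces between the wave and a uniform phase. On that line the state (9) lies strictly below both phases. By continuity, the true non-uniform region extends beyond every such line.

### B. A constant gap is not a solution on a real crystal

**Theorem 2.** *Let $m(z)$ be smooth, real, periodic and non-constant, and suppose it vanishes on no interval. Assume $g(E)>0$ for all $E$, which holds in the window (19) below. Then $d(z)=D(z)-\langle D\rangle$ is not identically zero, so no constant $\Delta\ne0$ solves the gap equation. The replacement $\Delta\to\Delta[1+\theta d(z)]$ changes the potential by*

$$
-2\theta\Delta^2\langle d^2\rangle+O(\theta^2).\tag{16}
$$

*Proof.* Equation (16) follows from (3). It remains to show that $D$ is not constant. By (5),

$$
D(z)=\operatorname{tr}\langle z|W(h^2)|z\rangle,\qquad W(s)=\frac1\pi\int_{\sqrt s}^\infty E\,g(E)\,dE,\qquad W'(s)=-\frac{g(\sqrt s)}{2\pi}<0 .
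$$

For real $m$, a constant rotation brings $h\psi=\lambda\psi$ to the form

$$
(\partial_z+m)\psi_1=\lambda\psi_2,\qquad(-\partial_z+m)\psi_2=\lambda\psi_1 .
$$

In this basis $h^2$ is diagonal, with entries $-\partial_z^2+m^2\mp m'$. Write $D=D_1+D_2$ accordingly. Every eigenfunction satisfies

$$
(|\psi_1|^2+|\psi_2|^2)'=-2m(|\psi_1|^2-|\psi_2|^2).
$$

Summing with the weight $W(\lambda^2)$ gives $D'=-2m(D_1-D_2)$.

Suppose that $D$ is constant. Then $D_1=D_2$ wherever $m\ne0$, and hence everywhere by continuity. Thus

$$
D_1(z)=\langle z|W(-\partial_z^2+V)|z\rangle,\qquad V=m^2-m',
$$

is constant as well.

We now use the concavity argument behind the Hohenberg–Kohn–Mermin theorem [12]. Put $\tilde V=V-\langle V\rangle$. For $0\le\tau\le1$, define

$$
B_\tau=-\partial_z^2+\langle V\rangle+\tau\tilde V,\qquad J(\tau)=\Big\langle\tilde V(z)\,\langle z|W(B_\tau)|z\rangle\Big\rangle .
$$

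The operators $B_0$ and $B_1$ are non-negative, and so is every $B_\tau$. The diagonal of $W(B_\tau)$ is constant at $\tau=0$ by translation invariance, and at $\tau=1$ by the previous step. Hence $J(0)=J(1)=0$.

On the other hand, perturbation theory in the Bloch basis of $B_\tau$, with levels $e_n$ at quasi-momentum $k$, gives

$$
J'(\tau)=\int\frac{dk}{2\pi}\sum_{n,n'}|\langle n|\tilde V|n'\rangle|^2\,\frac{W(e_n)-W(e_{n'})}{e_n-e_{n'}} .
$$

The quotient means $W'(e_n)$ when the levels coincide, and it is always negative. So $J'<0$ unless $\tilde V=0$.

We conclude that $m'=m^2-\langle V\rangle$. A first-order autonomous equation has no non-constant periodic solution, which is a contradiction. ∎

The chiral gap equation was not used. The theorem therefore also holds with a non-zero current quark mass.

For the kink crystal the modulation is explicit. From here on, $0<a<c$ denote its band edges:

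$$
m(z)=(c-a)\operatorname{sn}\big((c+a)z\big),\qquad\text{with modulus }\frac{c-a}{c+a}.
$$

The spectrum of $h$ consists of the bands $|\lambda|\le a$ and $|\lambda|\ge c$. On the bands, the local density of states of $h$ is [4,10]

$$
\frac{\big|\lambda^2-\frac12\big(a^2+c^2-m(z)^2\big)\big|}{\pi\sqrt{\Pi(\lambda)}},\qquad\Pi=(\lambda^2-a^2)(\lambda^2-c^2).\tag{17}
$$

The substitution $\lambda\to ac/\lambda$ shows that $\int_0^a\Pi^{-1/2}d\lambda=\int_c^\infty\Pi^{-1/2}d\lambda$. Inserting (17) into (5) then gives

$$
\rho(E,z)=\rho(E)-\frac{E\,w(E)}{\pi^2}\big(m^2-\langle m^2\rangle\big),\qquad
w(E)=\begin{cases}\int_0^{\min(E,a)}\Pi^{-1/2}d\lambda,&E\le c,\\[1mm] \int_E^\infty\Pi^{-1/2}d\lambda,&E\ge c.\end{cases}\tag{18}
$$

Consequently

$$
d(z)=-\kappa\,\big(m(z)^2-\langle m^2\rangle\big),\qquad\kappa=\frac1{\pi^2}\int_0^\infty E\,w(E)\,g(E)\,dE>0 .
$$

The potential decreases when the gap is increased at the nodes of the chiral condensate and reduced between them.

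### C. Positivity of the pairing kernel

Without regulators, $g>0$ is evident from (4). With them it needs an estimate.

**Lemma.** *We have $g(E)>0$ for all $E\ge0$ if*

$$
\mu\ge\Lambda/3,\qquad\sqrt{\mu^2+\Delta^2}\le0.46\,\Lambda,\qquad|\Delta|\le0.15\,\Lambda,\qquad T\le\Lambda/12 .\tag{19}
$$

For the value $\Lambda=757$ MeV used in [4,5], the window includes

$$
\mu\ge253\text{ MeV},\quad\sqrt{\mu^2+\Delta^2}\le348\text{ MeV},\quad|\Delta|\le113\text{ MeV},\quad T\le63\text{ MeV}.
$$

For comparison, the unpaired crystal at $T=0$ occupies roughly $307<\mu<345$ MeV [10].

*Proof.* Set $\Lambda=1$, $\epsilon_\pm=\epsilon_{0\pm}$ and $v(x)=(x^2+\Delta^2)^{-1/2}$. Write $g=U-Q$, where $U$ is the term of (4) that contains $\tanh$. Then

$$
U\ge\tfrac12[\phi(\epsilon_+)+\phi(\epsilon_-)],\qquad\phi(\epsilon)=\frac{\tanh6\epsilon}{\epsilon},
$$

and $\phi$ is decreasing.

For $x>0$ we have $v\le1/x$ and $-v'\le1/x^2$. These imply

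$$
Q\le\bar Q(E)=3\omega(E^2+1)-3\omega(E^2+2)+\omega(E^2+3),\qquad\omega(s)=\frac{\sqrt s}{s-\mu^2}.
$$

Expanding $\omega=\sum_n\mu^{2n}s^{-n-1/2}$ shows, term by term, that $\bar Q$ increases with $\mu$ and decreases with $E$. At $\mu=0.46$,

$$
\bar Q(0)<2.06,\qquad\bar Q(0.2)<1.97,\qquad\bar Q(0.6)<1.49 .
$$

Note also that $\epsilon_+\le E+0.46$. We treat four ranges of $E$.

(i) $E\le0.2$. If $\epsilon_-\le0.37$, then $U\ge\frac12[\phi(0.37)+\phi(0.66)]>2.07$.

Otherwise $U\ge2\tanh(2.22)/(\epsilon_++\epsilon_-)$. By (19),

$$
\frac{\mu^2}{0.47^2}+\frac{\Delta^2}{0.47^2-E^2}<0.99 .
$$

The point $(\mu,\Delta)$ thus lies inside the ellipse with foci $(\pm E,0)$ and major axis $0.94$. Hence $\epsilon_++\epsilon_-\le0.94$, and again $U>2.07$.

(ii) $0.2\le E\le0.6$. Here $\epsilon_-\le0.31$ and $\epsilon_+\le1.06$, so $U>2.00$.

(iii) $0.6\le E\le\mu+0.4$. Here $\epsilon_-\le0.43$ and $\epsilon_+\le1.32$, so $U>1.52$.

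In each of these ranges $U>\bar Q$.

(iv) $E\ge\mu+0.4$. For $x\ge0.4$ we have $\Delta^2/x^2\le9/64$, which gives

$$
-v'\ge0.82\,x^{-2},\qquad v''\ge1.33\,x^{-3},\qquad-v'''\ge2.98\,x^{-4}.
$$

The functions $Y_\pm(s)=v(\sqrt s\pm\mu)$ obey

$$
-Y_\pm'''=\frac18\Big(-\frac{v'''}{s^{3/2}}+\frac{3v''}{s^2}-\frac{3v'}{s^{5/2}}\Big).
$$

Hence $-Y_+'''>0$ and $-Y_-'''\ge s^{-7/2}$ for $s\ge E^2$. Moreover,

$$
\sum_{j=0}^3C_jY_\pm(E^2+j)=-\int_{[0,1]^3}Y_\pm'''(E^2+t_1+t_2+t_3)\,d^3t .
$$

Put $x=E-\mu$, so that $\epsilon_-\ge x$ and $\epsilon_+\ge x+2/3$. Jensen's inequality and the bound $1-\tanh6\epsilon\le2e^{-12\epsilon}$ give

$$
g\ge\tfrac12\big[(x+0.46)^2+\tfrac32\big]^{-7/2}-1.001\,\frac{e^{-12x}}x .
$$

At $x=0.4$ the first term exceeds $0.029$ and the second is below $0.021$. Their logarithmic derivatives are above $-3$ and below $-12$, respectively. So $g>0$ for all $x\ge0.4$. ∎

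### D. The pairing temperature

Fix a kink crystal and $\mu$. Let $T_u$ be the temperature at which the unpaired crystal becomes unstable against a constant gap. Let $T_c$ be the supremum of the temperatures at which it is unstable against some $\Delta(z)$.

**Theorem 3.** *(a) If $\Delta=0$ and $T=T_u$ satisfy (19), then $T_c>T_u$.*

*(b) For any $0<\mu<\Lambda$, as $G'\to0$,*

$$
\ln\frac\Lambda{T_u}=\frac1{4G'\rho(\mu)}+O(1),\qquad\ln\frac\Lambda{T_c}\le\frac1{4G'\nu}+O(1),\tag{20}
$$

*where*

$$
\nu=\frac{\langle\rho(\mu,z)^2\rangle}{\rho(\mu)}=\rho(\mu)+\frac{\mu^2w(\mu)^2}{\pi^4\rho(\mu)}\big(\langle m^4\rangle-\langle m^2\rangle^2\big)>\rho(\mu).\tag{21}
$$

*Proof.* The part of (1) that is quadratic in the gap is $\langle\Delta^2\rangle/4G'-K_T[\Delta]$. With $x_n=E_n-\mu$ running over the spectrum of $H$, and sums taken per unit volume,

$$
K_T[\Delta]=\sum_{n,n'}|\langle n|\Delta|n'\rangle|^2\chi_T(x_n,x_{n'})+\text{regulators},\qquad
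\chi_T(x,x')=\frac{\tanh(x/2T)+\tanh(x'/2T)}{2(x+x')}>0 .
$$

The regulator terms do not depend on $T$.

(a) At $T=T_u$ the quadratic form vanishes for $\Delta=1$. For $\Delta=1+\theta d$ it equals $-2\theta\langle d^2\rangle+O(\theta^2)$, where $d$ is evaluated at zero gap. By Theorem 2 this is negative for small $\theta>0$. By continuity it remains negative slightly above $T_u$.

(b) By (18), $\rho(E,z)$ is Hölder continuous in $E$, and by (17), $\rho(\mu)>0$. Hence $K_T[1]=\rho(\mu)\ln(\Lambda/T)+O(1)$, which gives the first formula in (20).

For a general smooth periodic $\Delta(z)$, fix $0<x_0<\mu$ and split the sum in two.

Consider first the terms with $\max(|x_n|,|x_{n'}|)>x_0$, together with the regulators. These stay bounded as $T\to0$. Indeed, in this region the $T$-dependent part of $\chi_T$ is bounded by a fixed exponentially decaying function of $\min(|x|,|x'|)$, and $\sum_{n'}|\langle n|\Delta|n'\rangle|^2\le\max\Delta^2$.

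The remaining terms are all non-negative, so we may keep only $n=n'$ in the Bloch basis. On each energy shell the Cauchy–Schwarz inequality gives

$$
\sum_n\delta(E-E_n)\langle n|\Delta|n\rangle^2\ge\frac{\langle\rho(E,z)\Delta(z)\rangle^2}{\rho(E)} .
$$

Integrating against $\tanh(x/2T)/2x$ yields

$$
K_T[\Delta]\ge\frac{\langle\rho(\mu,z)\Delta(z)\rangle^2}{\rho(\mu)}\ln\frac\Lambda T-O(1).
$$

The choice $\Delta(z)\propto\rho(\mu,z)$ gives $K_T/\langle\Delta^2\rangle\ge\nu\ln(\Lambda/T)-O(1)$. This proves the second formula in (20). The explicit form (21) follows from (18). ∎

The difference is largest for a dilute crystal with $\mu<c$. As $a\to0$, the kink spacing $\ell$ diverges and $m\to\pm c\tanh cz$ around each node. Equation (17) then gives

$$
\rho(\mu,z)=\frac{\mu\,\big(c^2-m(z)^2\big)}{2\pi c}+O(a^2),
\qquad\text{so that}\qquad
\rho(\mu)\simeq\frac\mu{\pi\ell},\qquad\nu\to\frac{\mu c}{3\pi}.
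$$

With a constant gap, the weak-coupling exponent is $\pi\ell/(4G'\mu)$, which diverges as the kinks separate. The true exponent is at most $3\pi/(4G'\mu c)$ in the same limit. Quarks pair on each kink separately, and the constant-gap ansatz misses this.

## IV. Conclusions and future prospects

We have tested the two known coexistence states of the NJL model against variations outside their ansatz. The NCh and SNCh states are unstable at every $T>0$, for all couplings. The kink crystal with a constant gap is not stationary in the window (19). In both cases we have constructed a state of strictly lower potential. Within that window, the constant-gap calculation also strictly underestimates the pairing temperature of the crystal.

In the same window, every superconducting solution built on a real chiral crystal has both condensates non-uniform. This does not contradict the absence of such a phase in [6]. The modulation found here is in the magnitude of the gap, which a single plane wave cannot describe.

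We have not determined the absolute minimum of (1). The next step is to solve the coupled equations for $m(z)$ and $\Delta(z)$, for which the profile $\Delta_0+\Delta_1m(z)^2$ suggested by (18) is a natural start.

All statements are made in mean field, and two effects outside the present model could stabilize the wave. A vector repulsion penalizes a modulated density [13]. A magnetic field breaks the spectral symmetry on which the sum rules (14) and (15) rest. With either effect included, the second variation (13) provides a starting point for finding how strong it must be.
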